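# Observable causality in the π-calculus: full abstraction and the limits of permutation equivalence

Claude

*Autonomous unpublished manuscript*

## Abstract

The π-calculus has several competing causal semantics, which disagree when a private name is extruded by two outputs in parallel. We decide between them by asking what a context can observe when reductions may be undone. Back-and-forth barbed equivalence, both strong and weak, turns out to coincide with hereditary bisimilarity over runs in which every use of an extruded name points to an output that extruded it. This holds with replication and unguarded choice, and a single observer suffices.

The pointers cannot simply be erased. Among the permutation equivalences on standard traces that are determined by labels, exactly one is sound for reversible contexts, namely that of Perera and Cheney. It is not complete. Moreover, no rule for permuting standard transitions that inspects only the executed part of a process is both sound and complete.

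## 1 Introduction

Two reductions of a π-calculus process [Milner et al., 1992] are concurrent when they consume different prefixes and neither discards the other. Exchanging adjacent concurrent reductions gives permutation equivalence in the sense of Lévy [1980] and Boudol and Castellani [1989]. This much is generally agreed. Labelled transitions are more contentious. In

$$(\nu y)(\bar a\langle y\rangle \mid \bar b\langle y\rangle \mid \bar y\langle y\rangle) \tag{1}$$

the output on $y$ is possible only after $y$ has been extruded on $a$ or on $b$. If both extrusions have happened, which of them caused it?

There are three main answers. For Boreale and Sangiorgi [1998] and Degano and Priami [1999] the cause is the first extruder. For Crafa et al. [2012] it is disjunctive: either extruder will do, and the choice is not recorded. The concurrency relation mechanised by Perera and Cheney [2016] behaves in the same way. For Cristescu et al. [2013] each transition records one chosen extruder. Cristescu et al. noted the lack of an agreed definition against which to judge such proposals. Perera and Cheney proved a diamond lemma for theirs, and left open both its completeness and the existence of a canonical notion of concurrency.

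A labelled semantics is usually judged by whether it captures the barbed equivalence induced by reductions [Milner and Sangiorgi, 1992]. Forward reductions do not reveal causality. Reversible ones do, because a reduction can be undone exactly when nothing depends on it [Danos and Krivine, 2004]. Back-and-forth barbed equivalence therefore provides a test that presupposes no view about extrusion. Aubert and Cristescu [2017] characterised its strong form for CCS without recursion, auto-concurrency or auto-conflict. In this paper we apply the test to the π-calculus, with the following results.

- **Full abstraction (Theorems 1 and 2).** Strong and weak back-and-forth barbed equivalence coincide with hereditary bisimilarity over runs with pointers to extruders. The dependencies in such a run are exactly those present in every context that realises it.
- **Uniqueness (Theorem 3).** On standard traces, Perera and Cheney's equivalence is sound. Every strictly smaller equivalence obtained by restricting permutations according to labels is unsound.
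- **Impossibility (Theorem 4).** No permutation rule on standard traces is fully abstract, even if it may inspect the addresses of all executed prefixes.

The observation behind the last result is that disjunctive causality sees too much. It lets an observer keep the output on $y$ in (1) while replacing first one extruder and then the other. A real context obtained its copy of $y$ from one particular extruder, and cannot do this.

The paper is organised as follows. §2 presents the calculus, its runs and the equivalences. §3 proves full abstraction. §4 treats causal equivalence of standard traces. §5 discusses related work, and §6 concludes.

## 2 Synchronous π-calculus

We use the calculus of Perera and Cheney, with named binders and with matching added:

$$P,Q,R ::= \mathbf 0 \;\big|\; x(y).P \;\big|\; \bar x\langle y\rangle.P \;\big|\; P+Q \;\big|\; (P\mid Q) \;\big|\; (\nu x)P \;\big|\; {!P} \;\big|\; [x=y]P .$$

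Free names come from a countably infinite set of *public* names. We write $\bar x.P$ for $\bar x\langle x\rangle.P$, $x.P$ for an input whose variable is unused, and $\tau.P$ for $(\nu c)(\bar c.P\mid c.\mathbf 0)$ with $c$ fresh. Trailing $\mathbf 0$s are omitted.

Matching is needed only in Theorem 3(b), and there only for traces containing inputs. Everything else also holds for the calculus without it.

### 2.1 Occurrences and events

The derivation of a transition is determined by the prefixes it consumes and, for an input, the name received. We work directly with these data.

The *tree* of $P$ is its syntax tree with every $!Q$ unfolded indefinitely to $Q\mid{!Q}$. Nodes are identified with their *addresses*, the paths leading to them from the root. Each restriction node serves as a *private name*, and each input node as a *variable*. Every occurrence of a name in the tree thus refers to a public name, a private name or a variable. We call all three *terms*.

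A *prefix* is an input or output node. It has a subject term $\mathrm{sub}\,p$ and, if it is an output, an object term $\mathrm{obj}\,p$. Two prefixes are in *conflict* if their addresses part at a $+$.

Visible events carry a *key* $k\in\mathbb N$. The environment refers to names by *handles*. A handle is either a public name or the key of an earlier visible output, in which case it points to the name sent by that output.

**Definition 1 (Runs).** A *run* is a finite sequence of events, each enabled after its predecessors according to the table below. A run determines a valuation $v$, which is the identity on names and is extended by each event as shown.

A prefix is *ready* if it is unused, all prefixes above it are used, no prefix in conflict with it is used, and $v$ satisfies all matches above it. A handle is *available* if it is a public name or the key of a visible output already in the run. In the table, $p$ is an output and $q$ an input.

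| Event | Enabled when | Effect |
|---|---|---|
| silent $(p,q)$ | $p,q$ ready and not in conflict; $v(\mathrm{sub}\,p)=v(\mathrm{sub}\,q)$ | $v(q)=v(\mathrm{obj}\,p)$ |
| visible output $(k,p,r)$ | $p$ ready; $k$ unused; $r$ available; $v(r)=v(\mathrm{sub}\,p)$ | $v(k)=v(\mathrm{obj}\,p)$ |
| visible input $(k,q,r,r')$ | $q$ ready; $k$ unused; $r,r'$ available; $v(r)=v(\mathrm{sub}\,q)$ | $v(q)=v(r')$ |

This is the usual early semantics, decorated with keys and handles. To recover the process reached by a run, delete the used prefixes and discarded summands, apply $v$, and restrict the private names not yet sent visibly. Silent events are the usual reductions.

### 2.2 Histories and causal order

A *history* is the set of events of a run. Write $e\prec f$ if a prefix of $e$ lies above a prefix of $f$, or if the key of $e$ is a handle of $f$. The *causal order* $\le$ of a history is the reflexive transitive closure of $\prec$.

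**Lemma 1.** *The valuation of a run depends only on its history $X$. The runs with history $X$ are the linear extensions of $\le$, and the histories contained in $X$ are its downward closed subsets.*

*Proof.* The enabling conditions of an event $f$ are of three sorts. Some forbid $f$ to occur together with another event, because of a shared prefix, a shared key or a conflict. These ignore order. Some require the events $e\prec f$ to have occurred. The rest compare values, and each term or handle compared is a name or received its value from some $e\prec f$. The same is true of the term or handle read by the effect of $f$. Induction along $\prec$ gives all three claims. ∎

Histories are therefore runs up to permutation of concurrent events. Write $X\to Y$ if $Y$ is $X$ with one more event. A *backward step* $Y\leftarrow X$ removes a maximal event.

**Example 1 (Parallel extrusion).** In (1), give the outputs on $a$ and $b$ the keys 1 and 2. The output on $y$ may have handle 1 or handle 2. In the first case the output on $b$ can be undone immediately afterwards, but the output on $a$ cannot. In the second case the roles are exchanged. ■

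### 2.3 Back-and-forth equivalences

A *system* is a set of states with an initial state, a step relation and an observation on each state. A *strong bisimulation* between two systems is a relation containing the initial pair, such that:

- related states have the same observation;
- a forward or backward step on either side is matched by a step in the same direction on the other, reaching related states.

In a *weak bisimulation* the matching step is replaced by a possibly empty sequence of steps in that direction.

A history is *closed* if all its events are silent. It has the *barb* $c$ if $c$ is public and some ready output has subject value $c$. It has the *weak barb* $c$, written ${\Downarrow}c$, if some closed extension has the barb $c$. The closed histories of a process form its *closed system*. We observe barbs in the strong case and weak barbs in the weak case. A strong bisimulation of closed systems is also a weak one.

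**Definition 2 (Contextual equivalence).** $P\sim^{\mathrm{ctx}}Q$ if the closed systems of $P\mid R$ and $Q\mid R$ are strongly bisimilar for every $R$. The weak version is written $P\approx^{\mathrm{ctx}}Q$.

Restrictions around these contexts would only hide barbs, so they add nothing. The definition involves neither keys nor handles, and takes no position on extrusion.

The *view* of a history records the polarity and handles of the event with each key, and which available handles have equal values.

**Definition 3 (Hereditary bisimilarity).** $P\sim Q$ if the systems of all histories of $P$ and of $Q$, observed through their views, are strongly bisimilar. The weak version is written $P\approx Q$.

The subhistories of related histories have the same views, so related histories have the same causal order on keys. Definition 3 is thus hereditary history-preserving bisimilarity [Bednarczyk, 1991] on visible events, with silent events left anonymous.

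## 3 Observable causality

### 3.1 Splitting a history

Let $Z$ be a closed history of $P\mid R$. An event is *inner* if both its prefixes lie in $P$, *outer* if both lie in $R$, and *crossing* otherwise. Let $Z_R$ consist of the outer events and the set of prefixes of $R$ used by crossing events.

Assign distinct keys $\mathrm{key}(g)$ to the prefixes $g$ of $R$. Except when computing barbs, regard the private names of $R$ as distinct public names, free in none of the processes under discussion. Then each term of $R$ that has a value in $Z$ has a handle:

$$h(n)=n \text{ for a name } n,\qquad h(q)=\begin{cases}\mathrm{key}(q)&\text{if $q$ is used by a crossing event,}\\ h(\mathrm{obj}\,p)&\text{if $(p,q)$ is an outer event.}\end{cases}$$

The function $h$ depends only on $Z_R$.

The *projection* $Z_P$ consists of the inner events and one visible event for each crossing event. If the crossing event uses $p$ in $P$ and $g$ in $R$, the visible event uses $p$ and has key $\mathrm{key}(g)$. Its subject handle is $h(\mathrm{sub}\,g)$ and, if $p$ is an input, its object handle is $h(\mathrm{obj}\,g)$.

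**Lemma 2 (Splitting).** *Let $X=Z_P$.*

(a) *$X$ is a history of $P$. The valuations $v_Z$ and $v_X$ agree on terms of $P$, and $v_Z(t)=v_X(h(t))$ on terms of $R$.*

(b) *An inner event can be added to or removed from $Z$ exactly when it can be added to or removed from $X$.*

(c) *$Z_R$ and the view of $X$ determine which prefixes of $R$ are ready, which barbs they give, and which outer events can be added or removed.*

(d) *A crossing event using $g$ in $R$ can be added exactly when $g$ is ready and its visible event can be added to $X$. It can be removed exactly when no prefix below $g$ is used and its visible event can be removed from $X$.*

(e) *If $e\le f$ in $X$, then $e\le f$ in $Z$.*

*Proof.* We prove (a), and the statements about adding events, by induction along a run of $Z$. The equations in (a) turn every comparison of terms of $R$ into a comparison of handles, whose outcome is part of the view. For a crossing event they turn $v_Z(\mathrm{sub}\,g)=v_Z(\mathrm{sub}\,p)$ into the subject condition of its visible event. The handles of that event are available, since they are names or keys of earlier outputs of $P$.

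Each effect preserves the equations. If $g$ is an input, then $v_Z(g)$ and $v_X(\mathrm{key}(g))$ both become the value of $\mathrm{obj}\,p$. If $g$ is an output, then $p$ receives $v_Z(\mathrm{obj}\,g)=v_X(h(\mathrm{obj}\,g))$ in both histories. The inner and outer cases are immediate.

Suppose $\mathrm{key}(g)$ is a handle of $f$. Unfolding the definition of $h$ gives a chain of dependencies in $Z$ from the event of $g$ to $f$, whose first link is a used prefix below $g$. This proves (e).

An event can be removed from $Z$ exactly when no prefix below its own is used. In $X$ we also require that its key is not a handle. By the previous paragraph this is automatic when no prefix below $g$ is used. The statements about removal follow. ∎

**Lemma 3 (Soundness).** *$P\sim Q$ implies $P\sim^{\mathrm{ctx}}Q$, and $P\approx Q$ implies $P\approx^{\mathrm{ctx}}Q$.*

*Proof.* Let $\mathcal H$ be a bisimulation of histories. Relate closed histories $Z$ of $P\mid R$ and $Z'$ of $Q\mid R$ when $Z_R=Z'_R$ and $Z_P\mathrel{\mathcal H}Z'_Q$.

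An outer step is matched by the same step, by Lemma 2(c). An inner or crossing step projects to a step of $Z_P$, which $\mathcal H$ matches by steps in one direction. The views agree at both ends. So the response contains no visible step in the inner case, and exactly one, with the same key, polarity and handles, in the crossing case. Silent steps leave the view unchanged, so Lemma 2(b)–(d) lifts the response to $Z'$.

Barbs of $R$ agree by Lemma 2(c). A barb $c$ of $P$ amounts to an enabled visible output with handle $c$. This is matched by $Q$, immediately in the strong case and after silent steps in the weak case. Since forward paths are matched, weak barbs agree too. ∎

### 3.2 A universal observer

Fix a finite set $F$ of public names containing the free names of the processes to be compared. The observer creates an unbounded supply of *slots*, each able to perform one action with any available handles. Handles are posted on boards $b_\kappa$, one for each *kind* $\kappa\in F\uplus\{\mathsf{new},\mathsf{key}\}$. A posting consists of a numeral and a value.

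$$\begin{aligned}
\mathit{Put}_\kappa(n,v) &= {!}(\nu s)\,\bar b_\kappa\langle s\rangle.\bar s\langle n\rangle.\bar s\langle v\rangle\\
\mathit{get}_\kappa(x,u).K &= b_\kappa(s).s(x).s(u).K\\
\mathit{Slot}(n) &= \textstyle\sum_\kappa \mathit{get}_\kappa(x,u).\Big(u(z).\mathit{Put}_{\mathsf{key}}(n,z)+\sum_{\kappa'}\mathit{get}_{\kappa'}(y,w).\bar u\langle w\rangle\Big)
\end{aligned}$$

The prefixes $u(z)$ and $\bar u\langle w\rangle$ are the slot's *actions*. A slot is *finished* once it has performed one.

The *control points* of a slot are its root and the points following each of its prefixes outside $\mathit{Put}$. They form a finite tree. We instrument the slot by adding at each control point $j$ the process $\mathit{Rep}_j(n,x,y)$ defined below. It is added as a summand at internal points and in parallel at leaves. If $x$ or $y$ is not yet bound, $n$ is used in its place.

$$\begin{aligned}
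\mathit{Rep}_j(x_1,x_2,x_3) &= l.\Big(\bar f_j+\textstyle\sum_{t}\bar d^{\,t}_0\langle x_t\rangle\Big)\\
\mathit{Next}(n) &= \overline{go}\langle n\rangle+\mathit{Rep}_{\mathsf{gen}}(n,n,n)\\
\mathit{Gen} &= {!}\,go(m).(\nu n\,z)\big(\mathit{Next}(n)\mid{!}\,\bar n\langle m\rangle\mid \mathit{Put}_{\mathsf{new}}(n,z)\mid\mathit{Slot}(n)\big)\\
\mathit{Walk} &= \textstyle\prod_{t,c}\ {!}\,d^{\,t}_c(x).\Big(\bar o^{\,t}_c+x(y).\sum_{c'\ne c}\bar d^{\,t}_{c'}\langle y\rangle\Big)\\
U_F &= (\nu\, l\; go\; n_0\,\tilde b\,\tilde d)\Big((\bar l+\bar\omega)\mid\mathit{Next}(n_0)\mid\mathit{Gen}\mid\mathit{Walk}\mid\textstyle\prod_{a\in F}\mathit{Put}_a(n_0,a)\Big)
\end{aligned}$$

Here $t\in\{1,2,3\}$ and $c,c'\in\{0,1,2\}$. The names $\omega$, $f_j$ and $o^t_c$ are distinct public names outside $F$.

The $i$-th step of the generator creates slot $i$, a fresh name $z_i$, and a *numeral* $n_i$ with a persistent link to $n_{i-1}$. By induction on runs of $P\mid U_F$, the variables of $P$ and the variables $u,w,z$ of slots only hold names in $F$, names $z_i$ and private names of $P$. No other subject in $U_F$ takes these values. Hence only actions communicate with $P$, and an action communicates only with $P$ or with another action.

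### 3.3 Reading the observer's state

The output $\bar l$ is a lock, allowing at most one report to be launched. A closed history of $P\mid U_F$ is *unlocked* if $\bar l$ is unused, which is equivalent to ${\Downarrow}\omega$.

A *report* is a tuple $(j,i_1,i_2,i_3)$, standing for $\mathit{Rep}_j(n_{i_1},n_{i_2},n_{i_3})$. In an unlocked history, the generator and each existing slot offer exactly one report, their *status*.

**Lemma 4.** *Let $\mathcal B$ be a weak bisimulation between the closed systems of $P\mid U_F$ and $Q\mid U_F$. If $Z\mathrel{\mathcal B}Z'$ and $Z$ is unlocked, then $Z'$ is unlocked and has the same slots and statuses.*

*Proof.* Related histories satisfy the same formulas built from weak barbs, Boolean connectives and $\Diamond$, meaning "in some closed extension". In particular $Z'$ is unlocked.

Once a report has been launched, each $t$ has a *position*. It is $(0,i_t)$ while the sum in the report is unresolved. If the sum is resolved in favour of another index, $t$ has no position from then on. Otherwise its position is $(c,i)$, where the last call on its channels sent $n_i$ on $d^t_c$. The possible changes of position are from $(c,i+1)$ to $(c',i)$ with $c'\neq c$. Each can be realised from any history with position $(c,i+1)$. Define

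$$\varphi^t_{c,0}={\Downarrow}o^t_c\wedge\bigwedge_{c'\ne c}\neg{\Downarrow}o^t_{c'},\qquad
\varphi^t_{c,i+1}=\neg\Diamond\varphi^t_{c,i}\wedge\bigwedge_{c'\ne c}\Diamond\varphi^t_{c',i}.$$

We claim that, after a launch, $\varphi^t_{c,i}$ holds exactly when $t$ has position $(c,i)$. For $i=0$, note that $n_0$ has no link, whereas from a higher position at least two barbs $o^t_c$ are reachable. For the inductive step, $(c,i)$ is reachable exactly from itself, from $(c',i+1)$ with $c'\ne c$, and from every position of level at least $i+2$. The claim follows.

A report $(j,i_1,i_2,i_3)$ can therefore be launched in some extension of an unlocked history exactly when that history satisfies

$$\Diamond\Big(\neg{\Downarrow}\omega\wedge{\Downarrow}f_j\wedge\bigwedge_t\varphi^t_{0,i_t}\Big).$$

So the same reports can be launched from $Z$ and from $Z'$.

This set determines the statuses. The least index of a generator report in it is the number of existing slots. For an existing slot $i$, the set contains its status. Every other slot report with $i_1=i$ in the set has a control point strictly below the current one. ∎

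### 3.4 Full abstraction

Call a closed history of $P\mid U_F$ *clean* if it is unlocked and no event in it synchronises two slots. In projecting a clean history, we give the action of slot $i$ the key $i$, and regard the $z_i$ as fixed public names outside $F$. This choice is consistent along any forward or backward path.

The postings $(a,n_0)$, $(\mathsf{new},n_i)$ and $(\mathsf{key},n_i)$ then carry the handles $a$, $z_i$ and $i$ respectively. In particular, the statuses determine the keys, polarities and handles of the projection.

A *renaming* permutes keys and permutes public names, fixing $F$ pointwise. Renamings take histories of $P$ to histories of $P$.

**Lemma 5.** *If $Z$ is clean, the causal orders of $Z$ and $Z_P$ agree on inner and crossing events.*

*Proof.* One inclusion is Lemma 2(e). Dependencies through prefixes of $P$ are the same in both histories. A chain of dependencies that leaves the action of slot $i$ through the observer must enter $\mathit{Put}_{\mathsf{key}}(n_i,z)$. It then follows the successive steps of a slot that fetches this posting. The first crossing event it can reach is that slot's action, which has $i$ as a handle. ∎

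**Lemma 6 (Replay).** *Let $Z$ be clean, let $\pi$ be a renaming, and let $X_1$ be one step from $\pi Z_P$, in either direction. Then there is a path in that direction from $Z$ to a clean $Z_1$ in which exactly one event is not outer. Moreover $X_1=\pi_1(Z_1)_P$ for a renaming $\pi_1$ that agrees with $\pi$ on the keys and handles occurring in $Z_P$.*

*Proof.* A silent step lifts by Lemma 2(b).

To add a visible event, first let the generator create two new slots. Alter $\pi$, away from the keys and handles occurring in $Z_P$, so that the event's key corresponds to a new slot. Likewise make any of its public handles that lie outside $F$ and do not occur in $\pi Z_P$ correspond to new names $z_i$. All its handles are now posted. The chosen slot fetches them and acts, by Lemma 2(d).

To remove a maximal visible event, remove the corresponding crossing event together with all events that depend on it. By Lemma 5 those events are outer. ∎

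**Theorem 1 (Full abstraction).** *Let $F$ be finite and contain the free names of $P$ and $Q$. The following are equivalent:*

(i) *$P\approx Q$;*

(ii) *$P\approx^{\mathrm{ctx}}Q$;*

(iii) *the closed systems of $P\mid U_F$ and $Q\mid U_F$ are weakly bisimilar.*

*The same holds for $\sim$, $\sim^{\mathrm{ctx}}$ and strong bisimilarity.*

*Proof.* Lemma 3 gives (i) ⇒ (ii), and (ii) ⇒ (iii) is trivial. Given a bisimulation $\mathcal B$ as in (iii), put

$$\mathcal H=\{(\pi Z_P,\pi Z'_Q) : Z\mathrel{\mathcal B}Z',\ Z\text{ and }Z'\text{ clean},\ \pi\text{ a renaming}\}.$$

This contains the initial pair. We check the remaining conditions from the side of $P$; the other side is symmetric.

*Views.* By Lemma 4, $Z_P$ and $Z'_Q$ have the same keys, polarities and handles. Suppose distinct handles $r,r'$ have the same value in $Z_P$. At least one is a key. A public name that is the value of a key lies in $F$ or is one of the existing $z_i$. So both handles are posted.

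Extend $Z$ by creating two slots, which fetch these handles and prepare an input on $r$ and an output on $r'$. Let them synchronise with each other, giving $Z_1$. Match this by $Z'\to^*Z_1'$. By Lemma 4 the same two slots have fetched the same postings and finished in $Z_1'$.

If $r$ and $r'$ had different values in $Z'_Q$, these slots would have finished by different events. Then $Z_1'$ could go back to a history in which exactly one of them is finished. The history $Z_1$ cannot match this, because there a single event finishes both. This contradicts Lemma 4, so the values are equal in $Z'_Q$.

*Steps.* Replay a step of $\pi Z_P$ by Lemma 6, reaching $Z_1$. Match the path by a path in the same direction from $Z'$ to some $Z_1'$ with $Z_1\mathrel{\mathcal B}Z_1'$.

The history $Z_1'$ is clean. Going backwards this is obvious. Going forwards, Lemma 4 shows that $Z_1'$ is unlocked and that at most one more slot has finished, whereas a synchronisation between slots would finish two.

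By Lemma 2 the matching path projects to a path from $\pi_1Z'_Q$ to $\pi_1(Z_1')_Q$. We have $\pi_1Z'_Q=\pi Z'_Q$, since $Z'_Q$ has the same keys and handles as $Z_P$. This proves the weak case.

In the strong case, match the replayed path step by step, applying Lemma 4 at each point. Between clean histories, an inner step changes no status, a crossing step finishes one slot, and an outer step changes a status without finishing a slot. Each step is therefore matched by one of the same sort, and the response projects to a single step. ∎

The observer also recovers the causal order itself.

**Theorem 2 (Causal order is observable).** *In every context, the causal order of $Z_P$ is contained in that of $Z$. Every history of $P$ is, up to renaming, the projection of a closed history of $P\mid U_F$ for which the two orders agree on the events of $P$.*

*Proof.* The first claim is Lemma 2(e). For the second, replay a run of the history by Lemma 6 and apply Lemma 5. ∎

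## 4 Causal equivalence

We now ask whether handles can be avoided, by choosing a suitable equivalence on the traces of the standard transition system.

### 4.1 Traces and policies

A *trace* is obtained from a run by replacing every handle by its value. The enabling conditions are those of Definition 1, except that a name supplied by the environment must merely be *known*: public, or sent by an earlier visible output. Each event has a *label* $\tau$, $\bar x\langle y\rangle$ or $x(y)$, where $x$ and $y$ are the names actually used. Traces are thus the usual sequences of early proved transitions, with keys attached.

The *signature* of an event consists of its label and the addresses of its prefixes. It omits the key, which is only bookkeeping for the bisimulation.

**Definition 4 (Policies).** A *policy* $C$ is a set of sequences of signatures, closed under exchanging the last two entries. The equivalence $\simeq_C$ on the traces of a process is generated by the swaps

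$$s\,e\,f\,t\ \simeq_C\ s\,f\,e\,t$$

in which both sides are traces and the signature sequence of $s\,e\,f$ lies in $C$. A *link policy* is one in which membership depends only on labels, up to injective renaming of private names. The *maximal policy* contains all sequences, and its equivalence is written $\simeq$.

Two transitions enabled after $s$, with different keys, can be performed in both orders exactly when each prefix of one parts from each prefix of the other at a parallel composition. This is the concurrency relation of Perera and Cheney. So $\simeq$ is the early form of their causal equivalence, with addresses standing in for their braidings of binders.

The first-extruder discipline is a link policy. A general policy may also consult the locations and structural dependencies of the whole past.

**Lemma 7.** *Traces with the same set of events have the same valuation and the same extensions, and are related by $\simeq$.*

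*Proof.* Visible inputs record the names received, so values are computed by recursion on dependencies between prefixes alone. The valuation, used prefixes and known names therefore depend only on the set of events.

If $s\,u\,e\,t$ and $s\,e\,t'$ have the same events, move $e$ leftwards through $u$. Every intermediate sequence is a trace, because $e$ is enabled after $s$, is compatible with the events of $u$, and can only enlarge the set of known names. Now use induction on the length of $t'$. ∎

The $\simeq_C$-classes form a system, with steps $[s]\to[s\,e]$. Its observation is the map from keys to labels, up to injective renaming of private names. Write $\sim^C$ and $\approx^C$ for the resulting strong and weak bisimilarities.

A policy is *sound* if its bisimilarity implies contextual equivalence, and *complete* if the converse holds.

**Lemma 8.** *The maximal policy is sound, in both the strong and the weak case.*

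*Proof.* By Lemma 7, erasing handles maps each history $X$ to a class $|X|$, and preserves steps. Given a bisimulation of classes, relate $X$ and $Y$ when $|X|$ and $|Y|$ are related and $X,Y$ assign the same handles to each key. Their views then agree.

A step from $X$ is matched by a path from $|Y|$. This path contains at most one visible step, with the same key as the challenge. Its silent steps lift to histories unchanged.

A forward visible step lifts by giving it the handles of the challenge. These denote the right names because the observations agree. A backward visible step lifts because its key is not a handle in $X$, and hence not in $Y$. So we have a bisimulation of histories, and Lemma 3 applies. ∎

### 4.2 Disjunctive causality sees too much

**Example 2 (One bit per extruder).** For $\varepsilon\in\{0,1\}$, with $\oplus$ denoting addition modulo 2, let

$$\begin{aligned}
O_\varepsilon&=(\nu y\,\tilde p\,\tilde q)\Big((\bar a\langle y\rangle.\bar p_0+\bar a\langle y\rangle.\bar p_1)\mid(\bar b\langle y\rangle.\bar q_0+\bar b\langle y\rangle.\bar q_1)\mid(\bar y.V_0+\bar y.V_1)\Big),\\
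V_r&=p_0.q_0.\bar c_r+p_1.q_1.\bar d_{r\oplus\varepsilon}.
\end{aligned}$$

Write $a_i$, $b_j$ and $y_r$ for the initial outputs of the summands. The event $y_r$ holds two bits. The first, $r$, can be read on $c$ in the presence of $a_0$ and $b_0$. The second, $r\oplus\varepsilon$, can be read on $d$ in the presence of $a_1$ and $b_1$.

*The processes are contextually equivalent.* In a history, $y_r$ points to some $a_i$ or $b_j$. Map histories of $O_0$ to histories of $O_1$ as follows. If the event pointed to has index 1, exchange the two summands of the third component. Otherwise change nothing.

When that index is 1, no history containing this $y$-event can reach $c$, and the exchange preserves the output on $d$. When it is 0, none can reach $d$, and the output on $c$ is unchanged. Every subhistory containing the $y$-event contains the event it points to, so the map commutes with steps. It is therefore an isomorphism of systems preserving views. By Theorem 1, $O_0\sim^{\mathrm{ctx}}O_1$.

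*Traces separate them.* Suppose $C$ permits the three swaps

$$a\,b\leftrightarrow b\,a,\qquad a\,b\,y\leftrightarrow a\,y\,b,\qquad b\,a\,y\leftrightarrow b\,y\,a \tag{2}$$

for all choices of summands. In $O_0$, perform $a_0b_0y_0$, continue until $c_0$ is output, and go back to $a_0b_0y_0$. Then take the path

$$a_0b_0y_0\simeq_C b_0y_0a_0\ \leftarrow\ b_0y_0\ \to\ b_0y_0a_1\simeq_C a_1y_0b_0\ \leftarrow\ a_1y_0\ \to\ a_1y_0b_1,$$

and continue until $d_0$ is output.

The key of $y_0$ is present throughout. Each weak response moves in one direction only, so a matching path in $O_1$ also keeps a single event $y_r$ throughout. The output on $c_0$ forces $r=0$, and the output on $d_0$ forces $r=1$. Hence $O_0\not\approx^C O_1$. ■

### 4.3 Forbidding a swap hides too much

A *guard* is $\tau$, an output $\bar x\langle y\rangle$, or a tested input $x(z).[z=y]$. An event *passes* a guard if it executes it and makes its match, if any, true. For guards $\alpha,\beta$ define

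$$\begin{aligned}
L&=\alpha.\bar p_0+\alpha.\bar p_1+(q_0.\bar d_0+q_1.\bar d_1),\\
M_\varepsilon&=\beta.K_0+\beta.K_1+(p_0.\bar c_0+p_1.\bar c_1),\\
K_j&=\bar q_j+p_{j\oplus\varepsilon}.\bar o_0+p_{j\oplus\varepsilon\oplus1}.\bar o_1 .
\end{aligned}$$

The names $p_i,q_j$ are private and never extruded. The names $c_i,d_j,o_k$ are fresh and public. We call the two guarded summands of a sum *twins*. The last summands of $L$ and $M_\varepsilon$ are their *readers*. Write $\alpha_i$ and $\beta_j$ for events passing the guards of the respective twins.

Beyond the guards, there are just three behaviours, each a silent event followed by an output:

- $\alpha_i$ and the reader of $M_\varepsilon$ produce $c_i$, discarding $\beta$;
- $\beta_j$ and the reader of $L$ produce $d_j$, discarding $\alpha$;
- $\alpha_i$ and $\beta_j$ together produce $o_{i\oplus j\oplus\varepsilon}$.

We use these components in processes $G_\varepsilon$ of two forms.

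(I) $(\nu\tilde y\,\tilde p\,\tilde q)\ w.(L\mid M_\varepsilon)$, where $w$ is a sequence of guards.

(II) $(\nu y\,\tilde p\,\tilde q)(S_a\mid S_b\mid S_y)$, where the three sums have guards $\bar a\langle y\rangle$, $\bar b\langle y\rangle$ and $\bar y$. Two of the sums are $L$ and $M_\varepsilon$, and the third consists of two copies of its guard. Any of them may be padded with summands $\mathbf 0$.

**Lemma 9.**

(a) *If some history of $G_0$ enables two concurrent events passing $\alpha$ and $\beta$ respectively, then $G_0\not\approx^{\mathrm{ctx}}G_1$.*

(b) *Suppose that, on the traces of $G_0$ and $G_1$, membership in $C$ is unaffected by exchanging twins in addresses. Suppose also that $C$ never swaps an event passing $\alpha$ with one passing $\beta$. Then $G_0\sim^C G_1$.*

*Proof.* (a) Say that a history *offers* $x$ if some extension contains a visible output with handle $x$. Consider the following property of a history $X$:

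> $X$ offers $o_0$; some subhistory offers $c_0$ but not $c_1$; and some subhistory offers $d_0$ but not $d_1$.

Weak bisimulations of histories preserve this property. In $G_0$ it holds after adding $\alpha_0$ and $\beta_0$ to the given history, since either event can be removed.

Suppose it holds of a history $X$ of $G_1$. A subhistory offering $c_0$ either contains $\alpha_0$ or uses no prefix of $L$ and $M_1$. In the second case it also offers $c_1$, through the other twin. So $X$ contains $\alpha_0$, and likewise $\beta_0$. But then $X$ cannot offer $o_0$, a contradiction. Thus $G_0\not\approx G_1$, and Theorem 1 applies.

(b) Define a map $\phi$ on traces of $G_0$. If both guards are passed, exchange the twins of the one passed later. If they are passed together, by synchronising with each other, exchange the twins of $\beta$. In all other cases leave the trace unchanged.

Unless both guards are passed, $\varepsilon$ has no effect. If both are passed, no reader is used, and changing $\varepsilon$ together with one index preserves $i\oplus j\oplus\varepsilon$. The same branch of $K_j$, at the same relative address, is then taken. Hence $\phi$ is a bijection onto the traces of $G_1$ which preserves labels, keys and initial segments.

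A permitted swap does not change which guard is passed later, so $\phi$ makes the same exchange on both its sides. By the hypothesis on twins, $\phi$ and its inverse preserve permitted swaps. So $\phi$ induces an isomorphism between the two systems of classes. ∎

### 4.4 Uniqueness and impossibility

**Theorem 3 (Uniqueness).**

(a) *The maximal policy is sound but not complete, in both the strong and the weak case.*

(b) *Let $C$ be a link policy such that $\simeq_C$ differs from $\simeq$ on some process. Then there are finite processes with $P\sim^CQ$ and $P\not\approx^{\mathrm{ctx}}Q$.*

*Proof.* Part (a) is Lemma 8 and Example 2.

For (b), there are traces $s\,e\,f$ and $s\,f\,e$ whose swap $C$ forbids. Turn their labels into guards, an input of $y$ on $x$ becoming $x(z).[z=y]$. Let $w$, $\alpha$ and $\beta$ be the guards obtained from $s$, $e$ and $f$. Build $G_\varepsilon$ in form (I), with $\tilde y$ the private names occurring in the labels.

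Both orders are traces, so every name that $e$ or $f$ requires of the environment is known after $s$. Thus $G_0$ has a run passing $w$ after which $\alpha$ and $\beta$ can be passed concurrently, using handles already available. Lemma 9(a) applies.

Exchanging twins does not affect labels. Adjacent events passing $\alpha$ and $\beta$ are preceded by exactly the events of $w$. Up to renaming, the labels are then those of the forbidden swap. So Lemma 9(b) applies as well. ∎

For arbitrary policies we use the product Ramsey theorem [Graham et al., 1990] in the following form. For every number of colours there is an $N$ such that every colouring of $\{1,\dots,N\}^3$ is constant on some $I\times J\times K$ with $|I|=|J|=|K|=2$.

**Theorem 4 (Impossibility).** *For every policy $C$ there are finite processes $P,Q$ without matching such that one of the following holds:*

- *$P\sim^{\mathrm{ctx}}Q$ but $P\not\approx^CQ$;*
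- *$P\sim^CQ$ but $P\not\approx^{\mathrm{ctx}}Q$.*

*In particular no policy is both sound and complete, in either the strong or the weak case.*

*Proof.* Consider four pairs of processes: $O_0,O_1$, and the three pairs of form (II) in which $(L,M_\varepsilon)$ is $(S_a,S_b)$, $(S_b,S_y)$ or $(S_a,S_y)$.

Lay each of their three sums out with $N+1$ summands, in a fixed bracketing. The last place holds the reader, if there is one. Two of the first $N$ places hold the twins, and all other places hold $\mathbf 0$. The binders have the same addresses in all these processes.

A trace uses at most one summand of each sum. Its signature sequence is therefore described by a triple in $\{1,\dots,N\}^3$, giving the places of the twins it uses, together with a *shape*. The shape lists the labels and gives addresses relative to the summands used. A coordinate of the triple is irrelevant if no twin of that sum is used. The eight processes have finitely many shapes in total, independently of $N$.

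Colour each triple by the set of shapes that yield a member of $C$ at that triple. For $N$ large enough, the colouring is constant on some $I\times J\times K$ as above. Place the twins of the three sums at $I$, $J$ and $K$. Membership in $C$ is now unaffected by exchanging twins. In particular, each swap in (2) is permitted either for all choices of twins or for none.

If all three swaps are permitted, Example 2 gives the first alternative.

Otherwise choose a forbidden one, and take the pair of form (II) whose guards $\alpha,\beta$ are the two outputs it exchanges. Adjacent outputs on $a$ and $b$ can occur only at the start of a trace. Adjacent outputs on $b$ and $y$ can occur in both orders only when preceded by exactly the output on $a$, and symmetrically for $a$ and $y$. So the forbidden swap is the only way to exchange $\alpha$ and $\beta$, and Lemma 9(b) applies.

Lemma 9(a) applies too. If $\beta$ is $\bar y$, first perform the extrusion that is not $\alpha$, and let $\beta$ point to it. This gives the second alternative. ∎

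In both alternatives the equivalence is witnessed by an isomorphism of systems, and the inequivalence already holds weakly. The theorem is therefore insensitive to the treatment of silent steps.

## 5 Related work

**Causal semantics.** Medić et al. [2020] compare the three treatments of parallel extrusion in one reversible framework, and name its behavioural theory as a goal. Hildebrandt et al. [2017] give a stable early semantics using extruder histories. The full abstraction theorem of Boreale and Sangiorgi [1998] concerns an encoding of a forward-only causal bisimilarity into ordinary bisimilarity. Theorem 3 does not conflict with it, since our observers can go backwards.

Recording a chosen extruder is due to Cristescu et al. [2013], who also relate the dependence of visible transitions to the dependence of reductions in contexts. Theorem 2 is a statement of that kind for whole runs. Our handles are the aliases of the applied π-calculus [Abadi and Fournet, 2001], which Aubert et al. [2022a, 2022b] use to define link causality and history-preserving bisimilarity. We claim no novelty for the pointer mechanism. What is new here is that it is fully abstract for reversible contexts, and that no policy on standard traces can replace it.

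**Reversible equivalences.** Back-and-forth bisimulation goes back to De Nicola et al. [1990] and Bednarczyk [1991]. Lanese et al. [2010] study barbed equivalence in a reversible higher-order π-calculus. The closest predecessor of Theorem 1 is the strong characterisation of Aubert and Cristescu [2017] for restricted finite CCS. Theorem 1 covers name passing, replication, auto-concurrency and the weak case. Vallée and Lanese [2026] compare directional and mixed weak bisimilarities for reversible CCS; ours is directional.

Aubert et al. [2026] show that a given pre-reversible transition system determines its independence relation. Our question comes earlier, and asks which reversible system the π-calculus should be given.

**Techniques.** The ideas of a single universal context, and of displaying integers through finitely many barbs and internal choices, are due to Fournet and Gonthier [1998]. Our observer must in addition survive backward steps and introduce no spurious dependencies. The processes of §4.3 are in the spirit of the absorption law, which separates history-preserving bisimilarity from its hereditary form; see van Glabbeek and Goltz [2001].

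## 6 Conclusions and future work

Reversible contexts give a definite answer to the question of causality in the π-calculus. An action on an extruded name depends on the extrusion from which the environment obtained that name, and recording this choice yields a fully abstract semantics. If the choice is erased, Perera and Cheney's equivalence is the only sound one determined by labels, and no policy is fully abstract.

### 6.1 Future work

We have treated early semantics and parallel contexts. Closure under input prefix and the late semantics remain to be examined. Theorem 4 concerns rules that inspect the past of an unannotated trace, and we do not know whether a bounded annotation on each transition could replace pointers. Finally, the proofs here are not mechanised. Adding handles to Perera and Cheney's Agda development would be a natural way to check them.

## References

Abadi, M. and Fournet, C. (2001). Mobile values, new names, and secure communication. *POPL*.

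Aubert, C., Cecilia, G., Phillips, I. and Ulidowski, I. (2026). Concurrency, causality and conflict via independence in reversible calculi. arXiv:2609.19495.

Aubert, C. and Cristescu, I. (2017). Contextual equivalences in configuration structures and reversibility. *J. Log. Algebr. Methods Program.* 86.

Aubert, C., Horne, R. and Johansen, C. (2022a). Diamonds for security: a non-interleaving operational semantics for the applied pi-calculus. *CONCUR*.

Aubert, C., Horne, R. and Johansen, C. (2022b). Bisimulations respecting duration and causality for the non-interleaving applied π-calculus. *EPTCS* 368.

Bednarczyk, M. (1991). Hereditary history preserving bisimulations, or what is the power of the future perfect in program logics. Technical report, Polish Academy of Sciences.

Boreale, M. and Sangiorgi, D. (1998). A fully abstract semantics for causality in the π-calculus. *Acta Informatica* 35.

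Boudol, G. and Castellani, I. (1989). Permutation of transitions: an event structure semantics for CCS and SCCS. *LNCS* 354.

Crafa, S., Varacca, D. and Yoshida, N. (2012). Event structure semantics of parallel extrusion in the pi-calculus. *FoSSaCS*.

Cristescu, I., Krivine, J. and Varacca, D. (2013). A compositional semantics for the reversible π-calculus. *LICS*.

Danos, V. and Krivine, J. (2004). Reversible communicating systems. *CONCUR*.

Degano, P. and Priami, C. (1999). Non-interleaving semantics for mobile processes. *Theoret. Comput. Sci.* 216.

De Nicola, R., Montanari, U. and Vaandrager, F. (1990). Back and forth bisimulations. *CONCUR*.

Fournet, C. and Gonthier, G. (1998). A hierarchy of equivalences for asynchronous calculi. *ICALP*.

van Glabbeek, R. and Goltz, U. (2001). Refinement of actions and equivalence notions for concurrent systems. *Acta Informatica* 37.

Graham, R., Rothschild, B. and Spencer, J. (1990). *Ramsey Theory*, 2nd edition. Wiley.

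Hildebrandt, T., Johansen, C. and Normann, H. (2017). A stable non-interleaving early operational semantics for the pi-calculus. *LATA*.

Lanese, I., Mezzina, C. A. and Stefani, J.-B. (2010). Reversing higher-order pi. *CONCUR*.

Lévy, J.-J. (1980). Optimal reductions in the lambda-calculus. In *To H. B. Curry*. Academic Press.

Medić, D., Mezzina, C. A., Phillips, I. and Yoshida, N. (2020). A parametric framework for reversible π-calculi. *Inform. and Comput.* 275.

Milner, R., Parrow, J. and Walker, D. (1992). A calculus of mobile processes, I and II. *Inform. and Comput.* 100.

Milner, R. and Sangiorgi, D. (1992). Barbed bisimulation. *ICALP*.

Perera, R. and Cheney, J. (2016). Proof-relevant π-calculus: a constructive account of concurrency and causality. arXiv:1604.04575.

Vallée, B. and Lanese, I. (2026). On weak bisimilarities in CCSK. arXiv:2608.11531.
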